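# Quantum heat engine with optimal long-range advantage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long-range couplings reduce the work lost by a Kitaev-chain Otto engine that is ramped linearly through its critical point. Here we determine how small this loss can be made by any local driving. Let $\alpha_1$ and $\alpha_2$ be the decay exponents of hopping and pairing, and let $z=\min(\alpha_1,\alpha_2,2)-1$. We prove that the least loss per site in a stroke of duration $\tau$ is of order $\tau^{-1/z}$, an exponent at least twice that of the linear ramp. The lower bound allows arbitrarily strong site-dependent potentials and arbitrary bounded finite-range interactions. It is attained by modulating chemical potentials alone. We also find the exact exponent of the best spatially uniform ramp. Uniform driving has the optimal exponent unless long-range hopping dominates the critical dispersion, in which case site-resolved driving is better by a power of $\tau$.

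## I. Introduction

An engine that delivers power must complete its cycle in a finite time. For a quantum working substance the price is inner friction: the unitary strokes create excitations, whose energy is later released to the baths. The problem is most severe when a stroke crosses a quantum critical point.

Solfanelli, Giachetti, Campisi, Ruffo and Defenu [1] proposed long-range couplings as a remedy. Using the defect scaling of Ref. [2], they found that a linearly driven Kitaev chain loses an amount of work proportional to $\tau^{-\theta}$. The exponent rises from $\theta=1/2$ to $\theta=1/(2\alpha_2-2)$ when the pairing exponent $\alpha_2$ falls below 2.

This compares two chains under one particular protocol, and better protocols exist. Scaling arguments for optimized nonlinear ramps give a defect density $\tau^{-1/z}$ up to logarithms, where $z$ is the dynamical exponent [3]. Optimized digital annealing of the nearest-neighbor chain reaches $1/\tau$ [4], which already beats the linearly driven long-range chain for $\alpha_2>3/2$. Long-range chains have been treated with schedules based on the Landau–Zener formula [5], inhomogeneous fronts [6] and counterdiabatic fields [7]. Optimal control has recently been applied to the short-range Ising engine [8].

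Lower bounds that allow interacting, inhomogeneous operations are known for finite-range circuits [9–11]. To our knowledge, the optimum over such operations has not been determined for a long-range working substance.

In this work we obtain three results.

1. No local control, even an interacting and inhomogeneous one, brings the loss per site below order $\tau^{-1/z}$.
2. The best uniform ramp has a loss of order $\tau^{-1/(2z_2-z)}$, where $z_2=\min(\alpha_2,2)-1$. An explicit smooth ramp attains it without logarithmic corrections. When $z=z_2$, which includes $\alpha_1=\alpha_2$, this ramp is therefore optimal among all local controls up to a constant factor.
3. When $z<z_2$, no uniform ramp reaches $\tau^{-1/z}$, but a hierarchical site-resolved protocol does.

Section II defines the cycle and states the results precisely. Sections III, IV and V prove them in turn, with the technical estimates collected in the Appendices.

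## II. Many-body quantum Otto cycle

### A. Working substance

We consider spinless fermions on a ring of $N$ sites,

$$
H(h)=-\sum_{j=1}^N\sum_{r\ge1}\left[J_r c^\dagger_{j+r}c_j+D_r c^\dagger_{j+r}c^\dagger_j+\text{h.c.}\right]-h\sum_{j=1}^N(1-2n_j), \tag{1}
$$

with $n_j=c_j^\dagger c_j$, $J_r=r^{-\alpha_1}/\zeta(\alpha_1)$ and $D_r=r^{-\alpha_2}/\zeta(\alpha_2)$. Site indices are taken modulo $N$, so the dispersion is exactly that of the infinite chain. We fix the additive constant by $\mathrm{Tr}\,H=0$. The exponents lie in $(1,\infty]$, and the marginal values $\alpha_i=2$ are excluded.

In terms of Majorana operators, $c_j=(a_j+ib_j)/2$, one has $H(h)=i\,a^{T}M_h b$. The real circulant matrix $M_h$ multiplies the plane wave $e^{ikj}$ by the symbol

$$
d_h(k)=h-1+\xi_k-i\Delta_k,\qquad \xi_k=\sum_{r\ge1}J_r(1-\cos kr),\qquad \Delta_k=\sum_{r\ge1}D_r\sin kr. \tag{2}
$$

The quasiparticle energies are $\omega_k(h)=2|d_h(k)|$. We define

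$$
z_2=\min(\alpha_2,2)-1,\qquad z=\min(\alpha_1-1,z_2). \tag{3}
$$

Appendix A recalls that $\Delta_k>0$ for $0<k<\pi$. It also shows that, as $k\to0^+$, $\Delta_k$ is of order $k^{z_2}$ and $\xi_k=O(k^z)$.

### B. Description of the cycle

The chain thermalizes with the hot bath at $h_1>1$, in the trivial phase. It thermalizes with the cold bath at $2^{1-\alpha_1}-1<h_2<1$, in the topological phase. Both Hamiltonians $H_i=H(h_i)$ are gapped, and two unitary strokes connect them.

We work in the optimal engine regime of Ref. [1], $T_1\to\infty$ and $T_2\to0$. The stroke from $h_1$ to $h_2$ acts on the maximally mixed state and causes no loss. The return stroke $\tilde U$ acts on the ground state $|\psi_2\rangle$ of $H_2$ and leaves an excess energy per site

$$
\varepsilon=\frac1N\left[\langle\psi_2|\tilde U^\dagger H_1\tilde U|\psi_2\rangle-E_{\rm gs}(H_1)\right]. \tag{4}
$$

With $\bar\omega_i=N^{-1}\sum_k\omega_k(h_i)$, the work output and the efficiency are

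$$
\frac WN=\frac{\bar\omega_1-\bar\omega_2}{2}-\varepsilon,\qquad \eta=1-\frac{\bar\omega_2}{\bar\omega_1-2\varepsilon}. \tag{5}
$$

Thus $N\varepsilon$ is the nonadiabatic loss $W_\infty-W$.

### C. Controls and optimal losses

A *local control* is a stroke generated by

$$
H(h=0)+\sum_j\mu_j(t)\,n_j+\sum_jV_j(t), \tag{6}
$$

with piecewise continuous time dependence. The potentials $\mu_j$ are unrestricted in size. Each $V_j$ is any parity-preserving Hermitian operator on the sites $j,\dots,j+r_0$ with $\|V_j\|\le v_0$, where $r_0$ and $v_0\ge0$ are fixed. This includes interactions and bounded finite-range counterdiabatic terms. A *uniform ramp* is the special case $H(h(t))$, with $h(t)$ not necessarily monotone.

Let $\varepsilon_{\rm loc}(\tau)$ and $\varepsilon_{\rm uni}(\tau)$ be the infima of $\varepsilon$ over the two classes, for strokes of duration at most $\tau$. Our results are

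$$
\boxed{\ \varepsilon_{\rm loc}(\tau)\asymp\tau^{-1/z}\ } \tag{7}
$$

$$
\boxed{\ \varepsilon_{\rm uni}(\tau)\asymp\tau^{-1/(2z_2-z)}\ } \tag{8}
$$

Here $\asymp$ means that the ratio of the two sides lies between two positive constants, for all large $\tau$ and all $N\ge N_0(\tau)$. Throughout, $c$ and $C$ denote positive constants independent of $\tau$, $N$ and the protocol.

The decay exponents of the loss compare as follows.

| Couplings | Linear ramp [1] | Best uniform ramp | Best local control |
|---|---|---|---|
| $\alpha_1,\alpha_2>2$ | $1/2$ | $1$ | $1$ |
| $\alpha_2<2,\ \alpha_2\le\alpha_1$ | $1/(2\alpha_2-2)$ | $1/(\alpha_2-1)$ | $1/(\alpha_2-1)$ |
| $\alpha_1<\alpha_2<2$ | $1/(2\alpha_2-2)$ | $1/(2\alpha_2-\alpha_1-1)$ | $1/(\alpha_1-1)$ |
| $\alpha_1<2<\alpha_2$ | $1/2$ | $1/(3-\alpha_1)$ | $1/(\alpha_1-1)$ |

These laws also fix the trade-off between power and efficiency. Suppose that $\bar\omega_1>\bar\omega_2$ and that the other three strokes take a fixed time. By Eq. (5), the efficiency deficit $\delta\eta=\eta_\infty-\eta$ is of order $\varepsilon$. In the thermodynamic limit, the largest power per site compatible with a small deficit is therefore

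$$
\mathcal P_{\rm loc}\asymp(\delta\eta)^{z},\qquad \mathcal P_{\rm uni}\asymp(\delta\eta)^{2z_2-z}. \tag{9}
$$

The linear-ramp law of Ref. [1] corresponds to $(\delta\eta)^{2z_2}$.

## III. Lower bound for arbitrary local control

### A. Reduction to fixed-point states

Since $\mathrm{Re}\,d_{h_1}>0$, the symbol $d_{h_1}$ does not wind around the origin. The argument of $d_{h_2}$ runs from $-\pi$ to $0$ as $k$ runs from $0$ to $\pi$. Hence

$$
d_{h_1}=|d_{h_1}|e^{i\varphi_1},\qquad d_{h_2}=-|d_{h_2}|e^{ik}e^{i\varphi_2}, \tag{10}
$$

with $\varphi_i(k)$ real, odd, continuous and periodic.

Let $\Phi_i$ be the real antisymmetric circulant with symbol $i\varphi_i$. The unitary $G_i=\exp(b^T\Phi_ib/4)$ fixes $a$ and satisfies $G_i^\dagger bG_i=e^{\Phi_i}b$. Writing $(Sb)_j=b_{j+1}$, we obtain

$$
G_1H_1G_1^\dagger=2c^\dagger|M_{h_1}|c-\mathrm{Tr}|M_{h_1}|,\qquad G_2H_2G_2^\dagger=-i\,a^T|M_{h_2}|Sb. \tag{11}
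$$

The ground state of the first operator is the empty state. That of the second is the Kitaev dimer state $|K\rangle$, defined by $ia_jb_{j+1}=1$ for all $j$. With $\omega_{\min}=\min_k\omega_k(h_1)$, it follows that

$$
\varepsilon\ge\frac{\omega_{\min}}N\sum_j\langle K|\mathcal U^\dagger n_j\,\mathcal U|K\rangle,\qquad \mathcal U=G_1\tilde UG_2^\dagger. \tag{12}
$$

Assigning unit time to each $G_i$, we view $\mathcal U$ as an evolution of duration $T\le\tau+2$.

### B. Propagation during the stroke

Set $s=z$ if $z<1$. If $z=1$, fix any $s$ with $1<s<\min(\alpha_1,\alpha_2,3)-1$. Appendix B shows that the generator of $\mathcal U$ consists of on-site terms plus

$$
\sum_{q\ge0}\sum_{\Lambda\in\mathcal L_q}H_\Lambda(t),\qquad \|H_\Lambda(t)\|\le C2^{-qs}. \tag{13}
$$

Each $H_\Lambda$ is Hermitian, preserves parity, and acts on an arc $\Lambda$ of at most $3\cdot2^q$ sites. Any arc of $2r$ sites meets at most $C(1+r2^{-q})$ members of $\mathcal L_q$.

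We now apply a Jordan–Wigner transformation with $Z_j=1-2n_j$ and $X_jX_{j+1}=ia_jb_{j+1}$ for $j<N$. Then $X_xX_y|K\rangle=|K\rangle$ for all $x,y$.

A term that straddles the bond $(N,1)$ becomes $E+PF$. Here $P=\prod_jZ_j$, and $E,F$ are parity-preserving Hermitian spin operators on $\Lambda$, each of norm at most $\|H_\Lambda\|$. Replacing $P$ by its eigenvalue in $|K\rangle$ leaves $\mathcal U|K\rangle$ unchanged. We may therefore regard Eq. (13) as a spin Hamiltonian on the ring that commutes with $P$.

The multiscale method of Chen and Lucas [12], adapted in Appendix C, then gives

$$
\|[O,\mathcal U^\dagger O'\mathcal U]\|\le CT/r^{z}. \tag{14}
$$

Here $\|O\|=\|O'\|=1$, the operator $O$ acts on one site, and $O'$ acts at distance at least $r$ from that site. The distance $r$ is a power of two.

### C. Unavoidable excitations

The obstruction is a parity string, as in the circuit bounds of Refs. [9, 10]. Choose $r\asymp(\tau+2)^{1/z}$ so that the right side of Eq. (14) is at most $1/2$, and let $N\ge4r$. Let $I$ be the arc of $2r-1$ sites centered at $y$, and let $x$ lie at distance at least $r$ from $I$. Define

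$$
\mathcal Z=\mathcal U^\dagger\Big(\prod_{j\in I}Z_j\Big)\mathcal U .
$$

Equation (14) gives $\|[X_x,\mathcal Z]\|\le1/2$. The operator $P\mathcal Z$ is the evolved string on the complement of $I$, so also $\|[X_y,P\mathcal Z]\|\le1/2$. Since $X_y$ anticommutes with $P$, this means $\|\{X_y,\mathcal Z\}\|\le1/2$.

Taking the expectation in $|K\rangle$ of the identity

$$
\{X_xX_y,\mathcal Z\}=X_x\{X_y,\mathcal Z\}+[\mathcal Z,X_x]X_y
$$

yields $|\langle K|\mathcal Z|K\rangle|\le1/2$. Now $\sum_{j\in I}n_j\ge(1-\prod_{j\in I}Z_j)/2$, so every such arc contains on average at least $1/4$ of an excitation. Averaging over $y$ in Eq. (12),

$$
\varepsilon\ge\frac{\omega_{\min}}{8r}\ge c\,\tau^{-1/z}. \tag{15}
$$

This is the lower bound in Eq. (7).

## IV. Finite-time cycle with uniform driving

Write $m(t)=h(t)-1$. A uniform ramp acts on the states $|1_k1_{-k}\rangle$, $|0_k0_{-k}\rangle$ through

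$$
\mathcal H_k(t)=2\left[(m(t)+\xi_k)\sigma^z+\Delta_k\sigma^x\right]. \tag{16}
$$

If $p_k$ is the excitation probability of this pair, then as $N\to\infty$

$$
\varepsilon\to\int_0^\pi\frac{dk}{\pi}\,\omega_k(h_1)\,p_k. \tag{17}
$$

At fixed $\tau$ the convergence is uniform over ramps. Indeed, the propagators at $k$ and $k'$ differ by at most $2\tau(|\xi_k-\xi_{k'}|+|\Delta_k-\Delta_{k'}|)$, whatever $m(t)$ is.

The relevant momentum, detuning and gap scales are

$$
k_*=\tau^{-1/(2z_2-z)},\qquad m_*=k_*^{z},\qquad g_*=k_*^{z_2},\qquad \tau g_*^2=m_*. \tag{18}
$$

Physically, the modes near $k_*$ have gaps of order $g_*$, and their avoided crossings lie in a window of width $O(m_*)$. Sweeping that window at the rate $g_*^2$ takes the whole available time.

### A. An optimal ramp

Fix a smooth nondecreasing function $F$ with $F(x)=x$ near zero, $F(x)=h_2-1$ for $x\le-1$, and $F(x)=h_1-1$ for $x\ge1$. Consider

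$$
h(t)=1+F\big(m_*f(2t/\tau-1)\big),\qquad f(u)=\frac{u}{(1-u^2)^2}. \tag{19}
$$

This ramp is smooth and monotone, and it stays in $[h_2,h_1]$. Appendix D proves that, for every $n$,

$$
p_k\le C_n(k_*/k)^{nz},\qquad k_*\le k<\pi. \tag{20}
$$

Choosing $nz\ge2$ and using $p_k\le1$ for $k<k_*$, Eq. (17) gives $\varepsilon\le Ck_*$. This is the upper bound in Eq. (8).

If $z=z_2$, then $k_*=\tau^{-1/z}$ matches Eq. (15). Both Eq. (7) and Eq. (8) are thus proved in that case.

### B. Dominant hopping

For $z<z_2$, Appendix E shows that every uniform ramp of duration at most $\tau$ satisfies

$$
\int_{3k_*/4}^{5k_*/4}p_k\,dk\ge ck_*. \tag{21}
$$

This completes the proof of Eq. (8). In this regime the scaling estimate $\tau^{-1/z}$ for optimized uniform ramps fails by a power of $\tau$.

## V. Finite-time cycle with site-resolved driving

It remains to prove the upper bound in Eq. (7) when $z=\alpha_1-1<z_2$. We set $V_j=0$, so that only chemical potentials are controlled.

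### A. Available operations

Strong short pulses produce the phase kicks $\exp(i\sum_j\phi_jn_j)$ in arbitrarily little time. By the Lie–Trotter formula, as in dynamical decoupling [13], we can then evolve with any average of kicked copies of the Hamiltonian, plus arbitrary potentials. We call these Hamiltonians *available*. They form a convex set.

At fixed $N$, evolution along a piecewise continuous path of available Hamiltonians is a limit of strokes of the form (6), with the same limiting duration. This suffices to bound an infimum. We use four averages.

- A common phase, equal to $0$ or $\pi/2$ with equal weights, removes the pairing.
- Independent signs $c_j\to\pm c_j$ with means $\lambda_j\in[0,1]$ multiply the coupling between $j$ and $l$ by $\lambda_j\lambda_l$.
- An independent unbiased sign for each cluster of sites decouples the clusters, which can then be operated in parallel.
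- On an isolated bond, the phases $(0,0)$ and $(\pi/2,-\pi/2)$ remove the hopping and keep the pairing.

On an isolated bond, hopping and pairing can thus be reduced independently and given arbitrary phases. Hence the gate $\exp(\vartheta b_jb_{j+1})$ with $|\vartheta|\le\pi/2$ takes a bounded time. Splitting the bonds into three sets of disjoint bonds also shows that $H_K=-c_0\sum_jia_jb_{j+1}$ is available for some constant $c_0>0$.

### B. Exchanging distant Majorana operators

Particles can be moved quickly by spreading them over regions of doubling size [14]. That construction uses tunable couplings. We realize it exactly with the fixed couplings of Eq. (1), after removing the pairing.

Let $A$ and $B$ be disjoint sets of sites whose sizes, and all of whose mutual distances, are of order $L$. The hopping amplitudes $J_{jl}$ with $j\in A$ and $l\in B$ are then all of order $L^{-\alpha_1}$.

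Sinkhorn's theorem [15] states that a strictly positive rectangular matrix can be brought to any prescribed positive row and column sums with equal totals by positive rescalings of its rows and columns. So there are $\lambda_j>0$ for which $\lambda_jJ_{jl}\lambda_l$ has constant row sums and constant column sums.

Normalize the largest $\lambda_j$ to one in each set. Since the entries $J_{jl}$ are comparable, the constancy of the sums forces $\lambda_j\ge c$. Put $\lambda_j=0$ outside $A\cup B$, and choose potentials that cancel the row sums of the hopping within $A$ and within $B$.

The single-particle Hamiltonian now leaves the span of the uniform vectors on $A$ and $B$ invariant. On that span it equals $-\Omega\sigma^x$, with

$$
\Omega=\frac1{\sqrt{|A||B|}}\sum_{j\in A,\,l\in B}\lambda_jJ_{jl}\lambda_l\ge cL^{1-\alpha_1}=cL^{-z}. \tag{22}
$$

The uniform mode on $A$ is therefore transferred exactly to that on $B$ in the time $\pi/(2\Omega)\le CL^z$.

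Now take the interval $\{1,\dots,L\}$ with $L=2^n$ and $n\ge1$. Starting from $\{1\}$, transfer the mode through the sets $[2^p,3\cdot2^{p-1})$ for $p=1,\dots,n-2$. Continue through their mirror images in reverse order, and end at $\{L\}$. The times form a geometric series. After a final kick, we obtain a Gaussian unitary $R$ on the interval with $Rc_1R^\dagger=c_L$, in time at most $CL^z$.

The inverse of $R$ costs only a bounded extra time. The product $b_1b_2\cdots b_L$ is a single layer of bond gates, and it maps $c_j$ to $c_j^\dagger$ on the interval. It therefore reverses the sign of every real number-conserving quadratic Hamiltonian there, up to a constant. Conjugating the reversed sequence by it gives $R^\dagger$ up to a phase. Consequently

$$
R^\dagger e^{\pm\pi b_Lb_{L+1}/4}R=e^{\pm\pi b_1b_{L+1}/4} \tag{23}
$$

takes a time at most $CL^z$. This gate exchanges $b_1$ and $b_{L+1}$, with a minus sign on whichever of the two we choose. It fixes all other Majorana operators. For $L=1$ it is simply a bond gate.

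### C. The stroke

We construct a unitary $\mathcal S_n$ on a block of $2^n$ sites that fixes all $a_j$ and acts by conjugation as

$$
b_{j+1}\mapsto-b_j\quad(1\le j<2^n),\qquad b_1\mapsto\pm b_{2^n}. \tag{24}
$$

Take $\mathcal S_0=1$. On a block of $2L$ sites with $L=2^n$, first apply $\mathcal S_n$ to both halves in parallel. This sends $b_1$ to $\pm b_L$ and $b_{L+1}$ to $\pm b_{2L}$. Then exchange the positions $L$ and $2L$ using Eq. (23), with the sign that sends the original $b_{L+1}$ to $-b_L$. The result is $\mathcal S_{n+1}$.

Each level adds a time at most $C2^{nz}$, so a block of $\ell$ sites takes at most $C\ell^z$. The map (24) turns $ia_jb_{j+1}$ into $Z_j$. Applied to $|K\rangle$, it empties every site of the block except possibly the last.

The complete stroke has three stages, each lasting at most $\tau/4$.

1. Interpolate from $H_2$ to $H_K$.
2. Apply the map (24) in parallel to consecutive blocks of length $\ell\asymp\tau^{1/z}$.
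3. Interpolate from $\sum_jia_jb_j$ to $H_1$.

Both interpolations follow straight segments, with a fixed smooth profile in $t/\tau$ that is constant near its ends. They are uniformly gapped. In the first, the symbol is negative at $k=0$, positive at $k=\pi$, and has negative imaginary part in between. In the second, its real part is positive.

By Appendix D, both stages agree with ideal adiabatic transport up to $O(\tau^{-n})$ in single-particle operator norm, for every $n$. All three stages are Gaussian, so these errors change the energy per site by $O(\tau^{-n})$.

In the ideal evolution, at most $N/\ell+\ell$ sites can be occupied after the second stage. Hence

$$
\varepsilon_{\rm loc}\le\max_k\omega_k(h_1)\left(\frac1\ell+\frac\ell N\right)+O(\tau^{-n})\le C\tau^{-1/z} \tag{25}
$$

for $N\ge\ell^2$ and $n\ge1/z$. This completes the proof of Eq. (7).

## VI. Conclusion

We have determined the order of the least nonadiabatic loss of the long-range Kitaev engine. Whenever $\min(\alpha_1,\alpha_2)<2$, it decays faster than $1/\tau$. The short-range chain cannot beat $1/\tau$ under any local control. The long-range advantage proposed in Ref. [1] thus survives optimization of both engines, and its exponent at least doubles.

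Optimization also reveals a role of the hopping that the linear-ramp exponent does not show. For $\alpha_1=3/2$ and nearest-neighbor pairing, the linear ramp gives $\tau^{-1/2}$. The best uniform ramp gives $\tau^{-2/3}$, which is worse than for the nearest-neighbor chain. Site-resolved potentials give $\tau^{-2}$.

Equation (8) also holds at fixed finite bath temperatures when the two strokes are time reverses of each other. The loss is then a sum of the same $p_k$ with weights bounded above and below [1]. Equation (7) is established for $T_1\to\infty$ and $T_2\to0$.

We have not determined the optimal prefactors or treated the marginal cases $\alpha_i=2$. The protocol of Sec. V uses strong, fast potentials, and whether bounded potentials can achieve the same exponent remains open.

## Appendix A: Expansion around the critical mode

The inequality $\Delta_k>0$ on $(0,\pi)$ follows from

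$$
\sum_{r\ge1}\frac{\sin kr}{r^\alpha}=\frac{\sin k}{2\Gamma(\alpha)}\int_0^\infty\frac{x^{\alpha-1}\,dx}{\cosh x-\cos k}.
$$

For noninteger $\alpha$ and $0<|k|<2\pi$, the polylogarithm has the expansion [16]

$$
\mathrm{Li}_\alpha(e^{ik})=\Gamma(1-\alpha)(-ik)^{\alpha-1}+\sum_{n\ge0}\zeta(\alpha-n)\frac{(ik)^n}{n!}. \tag{A1}
$$

For integer $\alpha$, the singular term is instead proportional to $k^{\alpha-1}\ln(-ik)$. For $\alpha=\infty$ there is no singular term.

As $k\to0^+$ we therefore have $\Delta_k\simeq K_2k^{z_2}$ with $K_2>0$, and $\xi_k=O(k^z)$. If $z<z_2$, then $\xi_k\simeq K_1k^z$ with $K_1>0$. Both functions continue analytically from $k>0$ to small $k$ with $\mathrm{Re}\,k>0$, where these expansions may be differentiated.

With $s$ as in Sec. III B, the $j$th derivatives of $\xi_k$ and $\Delta_k$ are $O(|k|^{\min(s-j,0)})$ for $0<|k|\le\pi$. Each $\varphi_i$ is locally a smooth function of $(k,\xi_k,\Delta_k)$, so the chain rule gives the same bounds for $\varphi_i$.

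Let $g=\varphi_i$ if $s<1$, and $g=\varphi_i-\varphi_i'(0)\sin k$ if $s>1$. Then $|g^{(j)}|\le C_j|k|^{s-j}$ for all $j\ge0$. To bound the $r$th Fourier coefficient of $g$, split the integral smoothly at $|k|\sim1/|r|$. The inner part is $O(|r|^{-1-s})$. So is the outer part, after five integrations by parts.

The same argument applies to $(e^{ik}-1)g$ with $s+1$ in place of $s$. The Fourier coefficients $u(r)$ of $\varphi_i$ thus obey

$$
|u(r)|\le C(1+|r|)^{-1-s},\qquad |u(r+1)-u(r)|\le C(1+|r|)^{-2-s}. \tag{A2}
$$

The kernel of $M_0$, whose entries are $-(J_r\pm D_r)/2$, also satisfies Eq. (A2).

## Appendix B: Decomposition into scales

Consider $\sum_{j=1}^N\sum_{r\in\mathbb Z}u(r)\gamma_j\gamma'_{j+r}$, where $u$ obeys Eq. (A2) and each of $\gamma,\gamma'$ is $a$ or $b$. This form covers the couplings of Eq. (1) and the generators of $G_1$ and $G_2$.

Use a smooth dyadic partition of unity to write $u=\sum_{q\ge0}u_q$. The piece $u_q$ is supported on $|r|\le2^q$, and for $q\ge1$ it vanishes on $|r|<2^{q-2}$. With $\nabla$ the lattice difference, Eq. (A2) gives

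$$
\|u_q\|_2+2^q\|\nabla u_q\|_2\le C2^{-q(s+1/2)}.
$$

The reciprocal of the weight $1+4^q|1-e^{ik}|^2$ has integral $O(2^{-q})$. The Cauchy–Schwarz inequality with this weight and Parseval's identity then give

$$
\int_{-\pi}^\pi|\hat u_q(k)|\,dk\le C2^{-q(1+s)}. \tag{B1}
$$

Divide $\{1,\dots,N\}$ into cells of $2^q$ sites, the last possibly shorter. For a cell $\Gamma$, let $\Gamma'\subset\mathbb Z$ be its enlargement by $2^q$ sites on each side, and let $\Lambda$ be the image of $\Gamma'$ on the ring. These arcs form $\mathcal L_q$. The contribution of $\Gamma$ is

$$
\sum_{j\in\Gamma}\sum_{l\in\Gamma'}u_q(l-j)\gamma_j\gamma'_l=\int\frac{dk}{2\pi}\,\hat u_q(k)\Big(\sum_{j\in\Gamma}e^{-ikj}\gamma_j\Big)\Big(\sum_{l\in\Gamma'}e^{ikl}\gamma'_l\Big). \tag{B2}
$$

A linear combination of distinct Majorana operators has norm at most $\sqrt2$ times the Euclidean norm of its coefficients. The product of the two brackets thus has norm at most $C2^q$. This remains true if $\Gamma'$ wraps around the ring, since the two norms are then at most $C\sqrt N$ and $C2^q/\sqrt N$.

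By Eq. (B1), the operator (B2) has norm at most $C2^{-qs}$. Restoring the prefactors and taking Hermitian parts gives Eq. (13). The terms $V_j$ are assigned to one fixed scale with $2^q\ge r_0$, which only changes $C$.

## Appendix C: Propagation bound

We prove Eq. (14) by the resummation method of Ref. [12]. Write $r=2^Q$ and $\|H_\Lambda\|\le J2^{-qs}$, and let $O$ act on site $x$. The quantity to bound equals $\|[\mathcal UO\mathcal U^\dagger,O']\|$.

Expand $\mathcal UO\mathcal U^\dagger$ in its Dyson series, which converges absolutely at finite $N$. Each term is a time-ordered word whose letters are commutators with individual terms of the Hamiltonian.

Call a letter $\Lambda$ *near* if it contains a site at distance less than $r$ from $x$. At scale $q$ there are $M_q\le C(1+r2^{-q})$ near letters. The *reach* of $\Lambda$ is the largest distance of its sites from $x$. A *record* is an occurrence of a near letter whose reach exceeds that of all earlier near letters of the same scale. Let $N_q$ be the number of records of scale $q$ in a word.

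A word contributes to the commutator with $O'$ only if each letter overlaps the support built so far, and the radius of that support grows to at least $r$. On-site terms never increase the radius. While the radius is below $r$, a letter that increases it is a record, and the increase is at most $3\cdot2^q$. Every contributing word therefore satisfies $\sum_q3\cdot2^qN_q\ge r$.

Choose positive weights with $\sum_{q<Q}w_q\le1$, and define the quotas

$$
\nu_q=\left\lceil\frac{w_qr}{3\cdot2^q}\right\rceil\quad(q<Q),\qquad \nu_q=1\quad(q\ge Q).
$$

Every contributing word has $N_q\ge\nu_q$ for at least one $q$. By inclusion–exclusion, it suffices to bound, for each finite nonempty set $\Sigma$ of scales, the sum of all words with $N_q\ge\nu_q$ for every $q\in\Sigma$.

In that sum, fix the labels and times of the first $\nu_q$ records for each $q\in\Sigma$. Between these times, the allowed letters are exactly those that would not set a record at a scale in $\Sigma$ whose quota is still unfilled. They may occur in any number and order, so they sum to a unitary conjugation, which preserves the norm.

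Each fixed record costs a factor $2J2^{-qs}$. Records of one scale are ordered both in reach and in time. The sum therefore has norm at most $\prod_{q\in\Sigma}x_q$, where

$$
x_q=\binom{M_q}{\nu_q}\frac{(2JT2^{-qs})^{\nu_q}}{\nu_q!}\le y_q^{\nu_q},\qquad y_q=\frac{2e^2JTM_q2^{-qs}}{\nu_q^2}.
$$

Summing over $\Sigma$ gives

$$
\|[\mathcal UO\mathcal U^\dagger,O']\|\le2\Big[\prod_q(1+x_q)-1\Big]. \tag{C1}
$$

The large scales satisfy $\sum_{q\ge Q}y_q\le CTr^{-s}$. For $q<Q$ we have $y_q\le CT2^{q(1-s)}/(rw_q^2)$. Choose

$$
w_q=c\,2^{-(Q-q)(1-s)/3}\quad(s<1),\qquad w_q=c\,2^{-q(s-1)/3}\quad(s>1).
$$

The sums are geometric, and $\sum_qy_q\le CTr^{-\min(s,1)}=CTr^{-z}$. If this bound is at most one, then $x_q\le y_q$ and Eq. (C1) yields Eq. (14). Otherwise Eq. (14) follows, with a larger constant, from the trivial bound 2.

## Appendix D: Excitation probabilities for smooth ramps

### 1. Adiabatic estimate

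We use Berry's adiabatic iteration [17], keeping the bounds uniform. Let $\mathcal H=\omega(\cos\theta\,\sigma^z+\sin\theta\,\sigma^x)$, with $\omega>0$, be smooth in time and constant near both ends. Suppose that there are a number $\lambda\le1$ and a function $\rho(t)\ge0$ such that, for all $j\ge0$,

$$
|\partial_t^j\omega|\le C_j\omega(\lambda\omega)^j,\quad |\partial_t^j\dot\theta|\le C_j\rho(\lambda\omega)^j,\quad \rho\le C\lambda\omega,\quad \int\rho\,dt\le C. \tag{D1}
$$

We claim that the transition probability obeys $p\le C_n\lambda^{2n}$ for every $n$.

In the instantaneous eigenbasis the Hamiltonian is $E_0\sigma^z+w_0\sigma^y$, with $E_0=\omega$ and $w_0=-\dot\theta/2$. Repeating the diagonalization gives Hamiltonians of the same form, with the transverse axis alternating between $y$ and $x$, and

$$
E_{n+1}=\sqrt{E_n^2+w_n^2},\qquad w_{n+1}=\pm\tfrac12\,\partial_t\arctan(w_n/E_n).
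$$

By induction,

$$
E_n\ge\omega,\qquad |\partial_t^jE_n|\le C_{n,j}\,\omega(\lambda\omega)^j,\qquad |\partial_t^jw_n|\le C_{n,j}\,\rho\lambda^n(\lambda\omega)^j.
$$

Indeed, these bounds make the $j$th derivative of $w_n/E_n$ at most $C(\rho/\omega)\lambda^n(\lambda\omega)^j$. Since $\rho/\omega$ is bounded, the arctangent obeys the same estimate. One more derivative gives the bound on $w_{n+1}$, and the chain rule gives that on $E_{n+1}$.

All rotations after the first equal the identity at both ends. Hence $\sqrt p\le\int|w_n|\,dt\le C_n\lambda^n$, as claimed. The gapped interpolations of Sec. V satisfy Eq. (D1) with $\lambda=\rho=1/\tau$, uniformly in $k$.

### 2. Application to the ramp (19)

Let $x=m_*f$, $v=\dot x$ and $y=1+|f|$. The Hamiltonian changes only while $|x|\le1$, so we restrict attention to those times. There $|m|\asymp|x|$ and $m_*y\le2$.

The function $f$ satisfies $f'\asymp y^{3/2}$ and $|f^{(j)}|\le C_jy^{1+j/2}$. The chain rule gives

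$$
v\asymp m_*y^{3/2}/\tau,\qquad |\partial_t^jm|\le C_jv\,(y^{1/2}/\tau)^{j-1}\quad(j\ge1). \tag{D2}
$$

Fix $k\ge k_*$, and write $\omega=\omega_k(h(t))$ and $\kappa=z_2/z\ge1$. We have $\omega\ge ck^{z_2}$. Away from $k=\pi$ this follows from $\omega\ge2\Delta_k$, and near $\pi$ it follows from $h_2-1+\xi_\pi>0$.

We also have $\omega\ge c|m|^\kappa$. If $|m|\ge2\xi_k$, then $\omega\ge|m|$ and $m$ is bounded. Otherwise $|m|^\kappa\le Ck^{z_2}$. Together, the two bounds give

$$
\omega\ge cg_*Y^\kappa,\qquad Y=\max\{y,(k/k_*)^z\}.
$$

Set $\lambda=(k_*/k)^{z/2}\ge Y^{-1/2}$. Using $\tau g_*^2=m_*$ and $\tau g_*\ge1$, we find

$$
\frac v{\omega^2}\le CY^{3/2-2\kappa}\le C\lambda,\qquad \frac{y^{1/2}}{\tau\omega}\le CY^{1/2-\kappa}\le C\lambda. \tag{D3}
$$

For $j\ge1$, direct differentiation gives $|\partial_m^j\omega|\le C_j\omega^{1-j}$ and $|\partial_m^j\theta|\le C_j\Delta_k\omega^{-1-j}$. Combined with Eqs. (D2) and (D3), these prove the first three conditions in Eq. (D1), with $\rho=\Delta_kv/\omega^2$.

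For the last condition, $\int\rho\,dt=\int_{-1}^1\Delta_k\omega^{-2}dx$. For small $k$, the interval on which $F(x)=x$ contributes at most $\pi/4$, and $\omega\ge c$ outside it. For the remaining $k$, we have $\omega\ge c$ throughout. Thus Eq. (D1) holds uniformly, and Eq. (20) follows.

## Appendix E: Lower bound for uniform ramps

Assume $z<z_2$, and let $m(t)$ be any ramp of duration $T\le\tau$. Removing a common phase from the evolution under Eq. (16) gives

$$
\dot A=-2i\Delta B,\qquad \dot B=4i(m+\xi)B-2i\Delta A,\qquad A(0)=1,\quad B(0)=0. \tag{E1}
$$

For constant $\Delta$, the Zakharov–Shabat trace identities control the integral of $\ln|A|$ over $\xi$ [18]. Here $\Delta$ varies with $k$, so we use a local version of the underlying analyticity argument.

The amplitude $A(T)$ is analytic in $k$ on a neighborhood of the half-disc $\mathcal D=\{|k-k_*|\le k_*/2,\ \mathrm{Im}\,k\ge0\}$. For large $\tau$, Appendix A gives $\mathrm{Re}\,\xi'\ge cm_*/k_*$ and $|\Delta'|\le Cg_*/k_*$ there. Integrating from the real axis,

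$$
\mathrm{Im}\,\xi\ge cm_*\frac{\mathrm{Im}\,k}{k_*},\qquad |\mathrm{Im}\,\Delta|\le Cg_*\frac{\mathrm{Im}\,k}{k_*},\qquad |\Delta|\le Cg_*. \tag{E2}
$$

We first bound $|A|$ from above. For $\mathrm{Im}\,k>0$,

$$
\frac d{dt}\left(|A|^2+|B|^2\right)=-8\,\mathrm{Im}\,\xi\,|B|^2+8\,\mathrm{Im}\,\Delta\,\mathrm{Re}(\bar AB)\le\frac{2(\mathrm{Im}\,\Delta)^2}{\mathrm{Im}\,\xi}|A|^2.
$$

For real $k$ the norm is conserved. Since $\tau g_*^2=m_*$, it follows that $\ln|A(T)|\le C_1$ throughout $\mathcal D$.

Next we bound $|A|$ from below at $k_1=k_*(1+i/4)$. There $\beta=|\Delta|/\mathrm{Im}\,\xi\le Cg_*/m_*<1$ for large $\tau$. The ratio $\chi=B/A$ starts at zero and obeys

$$
\frac{d|\chi|}{dt}\le-4\,\mathrm{Im}\,\xi\,|\chi|+2|\Delta|(1+|\chi|^2).
$$

The right side is negative at $|\chi|=\beta$. So $|\chi|\le\beta$ at all times, and $A$ never vanishes. From $\dot A/A=-2i\Delta\chi$ we obtain

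$$
\ln|A(T)|\ge-\frac{2\tau|\Delta|^2}{\mathrm{Im}\,\xi}\ge-C_2\qquad\text{at }k=k_1.
$$

The function $\ln|A(T)|-C_1$ is subharmonic and nonpositive on $\mathcal D$. Its value at $k_1$ is at most its boundary integral against harmonic measure. By scale invariance, that measure has density at least $c/k_*$ on $I_*=[3k_*/4,5k_*/4]$. The mean of $\ln|A(T)|$ over $I_*$ is therefore at least $-C$, and Jensen's inequality gives

$$
\int_{I_*}|A(T)|^2\,dk\ge ck_*.
$$

For $k\in I_*$, the initial ground state and the final excited state both differ from $(1,0)^T$ by $O(g_*)$. Hence $p_k\ge|A(T)|^2-Cg_*$. Since $g_*\to0$, Eq. (21) follows, with constants independent of $m(t)$.
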